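\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hb}{[[\hbar]]}
\newcommand{\hl}{((\hbar))}
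\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\dual}{\mathrm{D}'}
\newcommand{\rhom}{\mathrm{R}\mathscr{H}\!om}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\ext}{\mathscr{E}\!xt}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\Rp}{\mathrm{R}p}
\newcommand{\ltens}{\otimes^{\mathrm L}}
\newcommand{\etens}{\mathbin{\underline{\boxtimes}}}
\newcommand{\dtens}{\mathbin{\underline{\otimes}}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\chv}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\title{Finiteness and duality for non-proper direct images of DQ-kernels on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
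\maketitle

\begin{abstract}
We extend the finiteness theorem of Kashiwara and Schapira for holonomic DQ-modules to arbitrary coherent kernels and arbitrary Poisson structures. The non-proper direct images of a kernel of defect at most $m$ are coherent, and compatible with duality, outside a set of dimension less than $m$. This bound is sharp. In particular, a non-proper convolution of holonomic kernels is holonomic outside a set of less than half the dimension. When the target is a point, we obtain a necessary and sufficient condition: finiteness and duality hold on all relatively compact subanalytic open sets if and only if the stalks of the solution complex are finite dimensional.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Let $X$ be a complex manifold of dimension $d$ carrying a DQ-algebroid $\A_X$, hence a Poisson structure. Our notation follows \cite{KS12}. Thus $(\cdot)^\loc$ inverts $\hbar$, $X^a$ is $X$ with the opposite algebroid, $\etens$ is the external product and $\dual=\rhom_{\A^\loc}(\cdot,\A^\loc)$. We write $\CC_X$ for the diagonal bimodule and $\omega_X$ for the dualizing bimodule. Where $X$ is symplectic, $\omega_X\simeq\CC_X[d]$. Manifolds are countable at infinity.

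Kashiwara and Schapira \cite{KS20} consider an open, relatively compact, subanalytic subset $Y\subset X$ on which the Poisson structure is symplectic, and two good $\A_X^\loc$-modules $\M,\LL$ which are holonomic on $Y$. They prove that $\RHom(\M|_Y,\LL|_Y)$ has finite dimensional cohomology over $\C\hl$ and is dual to $\rsect_c(Y;\rhom(\LL,\M))[d]$. They also prove an analogue for algebraic data. These are statements about a non-proper direct image to a point. For direct images to a manifold, that is, for the convolution of kernels, the finiteness and duality theorems of \cite[Ch.~3]{KS12} require properness.

We shall treat non-proper direct images to any manifold, and we shall not assume that $Y$ is symplectic. Let $Z$ be a second complex manifold with a DQ-algebroid $\A_Z$, and let $p\colon X\times Z\to Z$ be the projection. We identify $X\times Z$ with $\Delta_X\times Z\subset X\times X\times Z$. For a kernel $K\in\Dc(\A^\loc_{X\times X^a\times Z})$, set
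\[
\DR(K)=\omega_X\ltens_{\A_{X\times X^a}}K,\qquad
\Sol(K)=\rhom_{\A^\loc_{X\times X^a\times Z}}\bigl(K,(\CC_X\etens\A_Z)^\loc\bigr).
\]
These are complexes of left and of right $p^{-1}\A_Z^\loc$-modules on $X\times Z$, respectively. If $Z$ is a point and $K=\M\etens\dual\LL$, then
\begin{equation}\label{eq:abs}
\Sol(K)\simeq\rhom_{\A_X^\loc}(\M,\LL),\qquad
\DR(K)\simeq\rhom_{\A_X^\loc}(\LL,\omega_X\otimes_{\A_X}\M).
\end{equation}

We say that a subset of a complex manifold has dimension $\le k$ if it is covered by countably many locally closed complex submanifolds of dimension $\le k$. For $X'$ open in $X$, let $G_r(X')$ be the set of pairs of points lying on the same $r$-dimensional symplectic leaf of $X'$.

\begin{definition}\label{def:defect}
Let $m\ge0$ be an integer. The kernel $K$ has \emph{defect $\le m$} at $(x,z)$ if this point has an open neighborhood $X'\times Z'$ such that
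\[
\dim\bigl(\supp K\cap(G_r(X')\times Z')\bigr)\le r+m\quad\text{for all }r.
\]
\end{definition}

If $X$ is symplectic at $x$, this means that $\supp K$ has dimension $\le d+m$ at $(x,x,z)$. For $U$ open in $X\times Z$, we denote by $p_U$ the restriction of $p$ to $U$.

\begin{theorem}\label{th:1}
Let $U$ be an open subanalytic subset of $X\times Z$ such that $p$ is proper on $\overline U$. Let $K\in\Dc(\A^\loc_{X\times X^a\times Z})$ have defect $\le m$ at each point of $U$. Then there is a closed subanalytic set $\Sigma\subset Z$ of real dimension $<2m$ such that, on $Z\setminus\Sigma$:
\begin{itemize}
\item[\rm(i)] $\Rp_{U!}\DR(K)$ and $\Rp_{U*}\Sol(K)$ have bounded coherent cohomology over $\A_Z^\loc$, with supports of dimension $\le m$;
\item[\rm(ii)] $\Rp_{U*}\Sol(K)\simeq\dual\,\Rp_{U!}\DR(K)$.
\end{itemize}
\end{theorem}

The next result needs no Poisson compactification. Suppose that $X=\overline X\setminus D$, where $D$ is a hypersurface of a compact complex manifold $\overline X$. We call $(\A_X,K)$ \emph{meromorphic along $D$} if each point of $D\times Z$ has a neighborhood $X'\times Z'$, with $D\cap X'=\{f=0\}$, on which the following holds off $D$. The algebroid $\A_X$ is given by a star product with coefficients in $\OO(X')[1/f]$, and $K$ is given by a bounded complex of finite free modules whose matrices have entries in $\OO(X'\times X'\times Z')[1/f(x)f(x')]\hl$. The order of the poles may grow arbitrarily with the power of $\hbar$.

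\begin{theorem}\label{th:2}
Let $K$ have defect $\le m$ at each point of $U=X\times Z$. Assume one of the following.
\begin{itemize}
\item[\rm(a)] The data $X,Z,\A_X,\A_Z,K$ are the analytifications, in the sense of \cite[\S5.2]{KS20}, of algebraic data on smooth separated quasi-compact varieties.
\item[\rm(b)] $X=\overline X\setminus D$ and $(\A_X,K)$ is meromorphic along $D$.
\end{itemize}
Then {\rm(i)} and {\rm(ii)} hold outside a closed subset $\Sigma\subset Z$ of complex dimension $<m$, which is algebraic in case {\rm(a)} and complex analytic in case {\rm(b)}.
\end{theorem}

When $m=0$, the set $\Sigma$ is empty. By \eqref{eq:abs}, the two theorems of \cite{KS20} are the case where $Z$ is a point, $m=0$ and $U$ is symplectic. For each $m\ge1$, the bounds on $\dim\Sigma$ are optimal (Example~\ref{ex:sharp}).

Let $X_1,X_3$ be symplectic manifolds with DQ-algebroids, and let $K_1,K_2$ be coherent kernels over $\A^\loc_{X_1\times X^a}$ and $\A^\loc_{X\times X_3^a}$. Set $Z=X_1\times X_3^a$ and $K_1\dtens K_2=(K_1\etens K_2)\ltens_{\A_{X\times X^a}}\CC_X$. For $Y$ open in $X$ and $U=Y\times Z$, the two convolutions over $Y$ are
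\[
K_1\circ_YK_2=\Rp_{U!}(K_1\dtens K_2),\qquad K_1*_YK_2=\Rp_{U*}(K_1\dtens K_2).
\]

\begin{corollary}\label{cor:conv}
Assume that $Y$ is symplectic and that $K_1$ and $K_2$ are holonomic on $X_1\times Y$ and $Y\times X_3$. Assume that $Y$ is subanalytic and relatively compact in $X$ {\rm(}resp.\ that $Y=X$ and all data are algebraic{\rm)}. Then there is a closed subanalytic set of real dimension $<\dim_\C Z$ {\rm(}resp.\ a closed algebraic set of dimension $<\frac12\dim_\C Z${\rm)} outside of which $K_1\circ_YK_2$ and $K_1*_YK_2$ are holonomic and
\[
\dual(K_1\circ_YK_2)\simeq(\dual K_1*_Y\dual K_2)[d].
\]
\end{corollary}

When $Z$ is a point, we determine exactly when finiteness holds. The statement involves a characteristic variety $\chv(K)\subset T^*X\times Z$, defined in \S\ref{ss:ring}.

\begin{theorem}\label{th:3}
Let $X$ be any Poisson manifold with a DQ-algebroid, let $\M,\LL\in\Dc(\A_X^\loc)$ and set $F=\rhom_{\A_X^\loc}(\M,\LL)$. Let $Y\subset X$ be open, subanalytic and relatively compact, or let $Y=X$ with $K=\M\etens\dual\LL$ satisfying {\rm(a)} or {\rm(b)} of Theorem~\ref{th:2}. The following conditions are equivalent:
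\begin{itemize}
\item[\rm(1)] $F_x$ has finite dimensional cohomology over $\C\hl$ for all $x\in Y$;
\item[\rm(2)] $F|_Y$ is $\C$-constructible;
\item[\rm(3)] $\rsect(Y';F)$ has finite dimensional cohomology for every open set $Y'\subset Y$ which is subanalytic and relatively compact in $X$;
\item[\rm(4)] $\chv(\M\etens\dual\LL)$ has dimension $\le d$ over $Y$.
\end{itemize}
They imply that $\rsect(Y;F)$ and $\rsect_c(Y;\rhom_{\A_X^\loc}(\LL,\omega_X\otimes_{\A_X}\M))$ have finite dimensional cohomology and are dual to each other. They are satisfied whenever, locally on $Y$, at most countably many leaves $S$ meet both supports and each of these satisfies
\[
\dim(S\cap\supp\M)+\dim(S\cap\supp\LL)\le\dim S.
\]
\end{theorem}

No goodness assumption is made in these results. All direct images are taken in the analytic topology.

The main step is the inequality $\dim\chv(K)\le d+m$ (Theorem~\ref{th:dim}). We prove it by induction on $d$, moving one Darboux plane at a time from $X$ into the parameter space $Z$. The parameters are therefore needed even for the last assertion of Theorem~\ref{th:3}. The induction step adapts the argument on vanishing of $\Ext$ of \cite[Prop.~7.1.16]{KS12}. The passage to direct images combines a stratification argument, which is a version with parameters of \cite[\S2]{KS20}, with the theorem of Schapira and Schneiders \cite{SS94} applied on small balls.

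Several other works are close to this one. Modules over $\D\hb$ and their elliptic pairs are studied in \cite{DGS11,Ra10}. Constructibility with parameters is proved in \cite{MS13} for relative $\D$-modules whose characteristic variety lies in a product $\Lambda\times Z$ with $\Lambda$ Lagrangian; here the Lagrangian varies with the parameter. The use of $\D$-modules to prove finiteness on degenerate Poisson varieties appears in \cite{ES10,PS17}. The leafwise notion of holonomicity is due to Losev \cite{Lo17}, and finiteness of $\Ext$ for holonomic modules over Cherednik algebras is proved, under a condition on the parameters, in \cite{BET24}. Jordan and Romaidis \cite{JR25} show that certain explicit non-proper kernels from skein theory preserve holonomicity in an algebraic $q$-difference setting. The word ``defect'' is borrowed from \cite{Ras21}.

\section{Finiteness results for sheaves with parameters}\label{s:sheaves}

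In this section, $X$ and $Z$ are complex manifolds and $\pi\colon T^*X\times Z\to X\times Z$ is the projection. We identify a complex covector with its real part. For $W\subset T^*X\times Z$, we write $W_z\subset T^*X$ for its fiber over $z$, $W|_U$ for $W\cap\pi^{-1}U$, and $\widetilde W$ for its inverse image in $T^*(X\times Z)$. Involutivity refers to the Poisson bracket of $T^*X$, with $z$ as a parameter. We assume:
\begin{equation}\label{hyp}
\parbox{0.85\textwidth}{$U\subset X\times Z$ is open and subanalytic, $p$ is proper on $\overline U$, $W$ is a closed $\C^\times$-conic analytic subset of $T^*X\times Z$, and $W|_U$ is involutive of dimension $\le d+m$.}
\end{equation}
Let $C$ be the closure of $\pi(W)\cap U$.

\begin{lemma}\label{le:strat}
There are a closed subanalytic set $\Sigma\subset Z$ of real dimension $<2m$ and a subanalytic Whitney stratification of $C\setminus p^{-1}\Sigma$, compatible with $U$, such that:
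\begin{itemize}
\item[\rm(i)] $Q=p(C)\setminus\Sigma$ is a closed submanifold of $Z\setminus\Sigma$ of real dimension $2m$ {\rm(}or is empty{\rm)}, and $p\colon S\to Q$ is a submersion for each stratum $S$;
\item[\rm(ii)] if $\xi\in W_z\cap T^*_xX$ and $(x,z)$ lies in a stratum $S\subset U$, then $\xi$ vanishes on $T_xS_z$.
\end{itemize}
If the complement of $U$ is complex analytic {\rm(}resp.\ if all data are algebraic{\rm)}, then $\Sigma$ may be chosen complex analytic {\rm(}resp.\ algebraic{\rm)}.
\end{lemma}

\begin{proof}
Let $W_i$ be the irreducible components of $W$ which meet $\pi^{-1}U$, and let $C_i$ be the closure of $\pi(W_i)\cap U$. At a generic point $(x;\xi,z)$ of $W_i|_U$, the set $W$ is smooth, $W_i\to\pi(W_i)$ is a submersion of manifolds, and $W_i\to Z$ has constant rank $\rho_i$. The fiber of this last map is involutive, so it has dimension $\ge d$. Hence $\rho_i\le m$. If $\rho_i=m$, the fiber is conic Lagrangian and the Liouville form vanishes on it. In that case
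\begin{equation}\label{eq:conormal}
\xi\text{ vanishes on }T_{(x,z)}\pi(W_i)\cap\ker dp.
\end{equation}

The subanalytic set $p(C_i)$ has real dimension $\le2\rho_i$. As $p|_C$ is proper, there are Whitney stratifications of $C$ and $p(C)$, compatible with $U$ and the $C_i$, such that each stratum of $C$ is mapped submersively onto a stratum of $p(C)$. They may be taken complex analytic or algebraic when the data are so \cite[Part~I, \S1.7]{GM88}. Let $\Sigma$ be the union of the strata of $p(C)$ of dimension $<2m$. Then (i) holds. The $C_i$ with $\rho_i<m$ lie over $\Sigma$, so \eqref{eq:conormal} gives (ii) on a dense subset of $W|_{U\setminus p^{-1}\Sigma}$.

Suppose that points $(x_n,z_n)$ of a stratum $S'$ converge to $(x,z)\in S$, and that the tangent spaces of $S'$ at these points converge to $\tau$. Whitney's condition (a) gives $\tau\supset T_{(x,z)}S$, hence $dp(\tau)=T_zQ$. Therefore
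\begin{equation}\label{eq:limit}
\lim T_{x_n}S'_{z_n}=\tau\cap\ker dp\supset T_xS_z .
\end{equation}
This shows that the condition in (ii) is closed.
\end{proof}

A \emph{box} is a product $B\times V$, where $B$ is an open ball in a chart of $X$, $V$ is open in $Z$, and $\overline B\times V\subset U$. It is \emph{non-characteristic} if no nonzero covector conormal to $\partial B$ belongs to $W_z$ for $z\in V$.

\begin{proposition}\label{pro:sheaf}
Assume \eqref{hyp} and let $\Sigma,Q$ be as in Lemma~\ref{le:strat}.
\begin{itemize}
\item[\rm(a)] Each point of $U\setminus p^{-1}\Sigma$ has a fundamental system of neighborhoods consisting of non-characteristic boxes.
\item[\rm(b)] Let $\A$ be a coherent sheaf of rings on $Z$ and let $E\in\Db(p_U^{-1}\A)$ satisfy $\SSi(E)\subset\widetilde W$. Assume that each point of $U$ has a neighborhood in which $\Rp_*(E|_{\overline B\times V})\in\Dc(\A|_V)$ for all non-characteristic boxes. Then, on each stratum $S\subset U$, the sheaves $H^j(E)$ are locally of the form $p^{-1}\N|_S$, with $\N$ a coherent $\A$-module supported by $Q$. Moreover, on $Z\setminus\Sigma$, the complex $\Rp_{U!}E$ is coherent and supported by $Q$.
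\end{itemize}
\end{proposition}

\begin{proof}
(i) Assertion (a) is clear outside $C$. Fix a point $(x_0,z_0)$ of a stratum $S\subset U$ and a chart at $x_0$. We claim that there are $\varepsilon>0$ and a neighborhood $V$ of $z_0$ such that
\begin{equation}\label{eq:milnor}
d_x|x-a|^2\notin W_z\quad\text{if }(a,z)\in S,\ z\in V,\ |a-x_0|<\varepsilon,\ 0<|x-a|<4\varepsilon.
\end{equation}
Otherwise, Lemma~\ref{le:strat}(ii) gives a stratum $S'$ and sequences $(a_n,z_n)\in S$ and $(x_n,z_n)\in S'$ converging to $(x_0,z_0)$, with $x_n-a_n$ nonzero and orthogonal to $T_{x_n}S'_{z_n}$. We may assume that the lines $\mathbb R(x_n-a_n)$ converge to $\ell$ and that the tangent spaces of $S'$ converge to $\tau$. Whitney's condition (b) gives $\ell\subset\tau\cap\ker dp$. By \eqref{eq:limit}, $\ell$ is also orthogonal to this space, which is absurd.

Taking $(a,z)=(x_0,z_0)$ in \eqref{eq:milnor} and using that $W$ is closed, we get (a). For the same reason, after shrinking $V$, the boxes $B(x_0,r)\times V$ are non-characteristic for all $r\in[\varepsilon/4,\varepsilon]$.

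\smallskip
(ii) By \cite[Cor.~6.4.4]{KS90}, the restriction $E_z$ of $E$ to the fiber over $z$ satisfies $\SSi(E_z)\subset W_z$. Let $(a,z)\in S$ with $z\in V$ and $|a-x_0|<\varepsilon/4$. Consider the inclusions
\[
\overline B(x_0,\varepsilon/4)\subset\overline B(a,\varepsilon/2)\subset\overline B(x_0,\varepsilon)\subset\overline B(a,2\varepsilon).
\]
By the microlocal Morse lemma \cite[Cor.~5.4.19]{KS90}, any two concentric balls in this list give the same $\rsect(\,\cdot\,;E_z)$, and the balls centered at $a$ give the stalk $E_{(a,z)}$. Hence all the restriction maps are isomorphisms, and $\rsect(\overline B(x_0,\varepsilon);E_z)\simeq E_{(a,z)}$. In other words,
\[
p^{-1}\Rp_*(E|_{\overline B(x_0,\varepsilon)\times V})\longrightarrow E
\]
is an isomorphism on $S$ near $(x_0,z_0)$. As $E$ is supported by $C$, this proves the first assertion of (b).

\smallskip
(iii) Locally over $Z\setminus\Sigma$ there are finitely many strata. So it is enough to prove that $\Rp_!(H^j(E)|_S)$ is coherent for each stratum $S\subset U$. By Thom's first isotopy lemma \cite[Part~I, \S1.5]{GM88}, $S$ is homeomorphic to $S_{z_0}\times V$ over a neighborhood $V$ of $z_0$ in $Q$. The relatively compact subanalytic set $S_{z_0}$ is a finite union of open simplices of a triangulation. We may thus replace $S$ with $\sigma\times V$, where $\sigma$ is an open simplex.

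By (ii), $H^j(E)$ is locally constant on the fibers of $\sigma\times V\to V$. Hence it is the inverse image of a sheaf $\N'$ on $V$ \cite[Prop.~2.7.8]{KS90}. Restricting to a section $\{s\}\times V$ and using (ii) again, we see that $\N'$ is a coherent $\A$-module supported by $Q$. The proper direct image from $\sigma\times V$ is $\N'[-\dim\sigma]$.
\end{proof}

\section{Reminders on DQ-modules and relative $\D$-modules}

\subsection{Cohomologically complete modules}

For a complex $F$ of sheaves of $\C[\hbar]$-modules, $\gr F$ is the cone of $\hbar\colon F\to F$. One calls $F$ cohomologically complete if $\rhom_{\C[\hbar]}(\C[\hbar,\hbar^{-1}],F)\simeq0$. We use the following facts.

\begin{itemize}
\item[(C1)] Cohomological completeness is a local property. It is stable under cones, direct images and $\rhom(G,\cdot)$. A morphism of cohomologically complete objects is an isomorphism if its $\gr$ is one. If $F$ is cohomologically complete and $\gr F$ lies in degrees $\ge c$, then so does $F$ \cite[\S1.5]{KS12}.
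\item[(C2)] Let $\RR$ be an $\hbar$-complete sheaf of $\C\hb$-algebras without $\hbar$-torsion, such that $\RR/\hbar\RR$ is the sheaf of holomorphic functions or of relative differential operators. Then $\RR$ is right and left Noetherian. An object of $\Db(\RR)$ is coherent if and only if it is cohomologically complete with coherent $\gr$ \cite[Th.~1.2.5, 1.6.1, 1.6.4]{KS12}. For differential operators, the acyclicity hypothesis of these theorems is satisfied by good modules on Stein compact sets, as in \cite[\S1]{DGS11}.
\item[(C3)] If $F$ is bounded and cohomologically complete, then $\SSi(F^\loc)\subset\SSi(F)=\SSi(\gr F)$ \cite[\S3.2]{KS20}.
\end{itemize}

\subsection{Relative $\D$-modules}

Let $\D_{X/Z}$ be the sheaf of $p^{-1}\OO_Z$-linear differential operators on $X\times Z$. Let $\PP$ be a coherent $\D_{X/Z}$-module with characteristic variety $W\subset T^*X\times Z$. Set
\[
\Sol(\PP)=\rhom_{\D_{X/Z}}(\PP,\OO_{X\times Z}),\qquad\DR(\PP)=\Omega_X[d]\ltens_{\D_X}\PP,
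\]
where $\Omega_X$ is the sheaf of forms of top degree.

\begin{itemize}
\item[(D1)] $W$ is involutive \cite{Ga81}. The stalks of $\D_{X/Z}$ have finite global dimension. The module $\ext^i(\PP,\D_{X/Z})$ vanishes for $i<\codim W$, and its characteristic variety has codimension $\ge i$ \cite[App.~IV]{Bj93}.
\item[(D2)] The microsupports of $\Sol(\PP)$ and $\DR(\PP)$ lie in $\widetilde W$. This is \cite[Th.~11.3.3]{KS90} applied to $\D_{X\times Z}\otimes_{\D_{X/Z}}\PP$ and its dual.
\item[(D3)] Let $B\times V$ be a non-characteristic box, and assume that $\PP$ is good near $\overline B\times V$. Then $\Rp_*$ and $\Rp_!$ of the restrictions of $\Sol(\PP)$ and $\DR(\PP)$ to $B\times V$ are $\OO_V$-coherent. The natural pairing $\DR(\PP)\otimes\Sol(\PP)\to p^{-1}\OO_Z[2d]$ makes $\Rp_*(\Sol(\PP)|_{B\times V})$ the $\OO_V$-dual of $\Rp_!(\DR(\PP)|_{B\times V})$. This is the finiteness and duality theorem for relative elliptic pairs \cite[Th.~4.2 and 5.15]{SS94}, applied with the sheaves $\C_{B\times V}$ and $\C_{\overline B\times V}$.
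\end{itemize}

\subsection{The dualizing bimodule}

By \cite[\S2.5]{KS12}, the action of $\A_{X\times X^a}$ on $\CC_X$ factors through an algebroid $\D_X^{\A}$ of differential operators, and $\omega_X$ is a shifted right $\D_X^\A$-module. Where $\A_X$ is a star algebra, the triple $(\D^\A_X,\CC_X,\omega_X)$ is $(\D_X\hb,\OO_X\hb,\Omega_X\hb[d])$.

Our statements on direct images are local on $Z$, so we assume from now on that $\A_Z$ is a star algebra. Evaluation and the relative Poincar\'e lemma give a pairing
\[
\DR(K)\otimes\Sol(K)\to\omega_X\ltens_{\D_X^\A}(\CC_X\etens\A_Z)^\loc\simeq p^{-1}\A_Z^\loc[2d],
\]
hence a morphism
\begin{equation}\label{eq:theta}
\theta\colon\Sol(K)\to\rhom_{p^{-1}\A_Z^\loc}\bigl(\DR(K),p^{-1}\A_Z^\loc[2d]\bigr).
\end{equation}
By Poincar\'e--Verdier duality \cite[\S3.1]{KS90}, for any open set $U$, the functor $\Rp_{U*}$ sends the right-hand side to $\dual\,\Rp_{U!}\DR(K)$.

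\section{DQ-kernels along the diagonal}

\subsection{The characteristic variety}\label{ss:ring}

We work locally and take $\A_X$ to be a star algebra, so that $\CC_X\etens\A_Z=\OO_{X\times Z}\hb$. Let $\RR=\RR_{X/Z}$ be the subring of $\D_{X\times Z}\hb$ of operators commuting with the right action of $\A_Z$. In coordinates, its sections are the operators
\[
g\longmapsto\sum_{k\ge0}\hbar^k\sum_{|\alpha|\le n_k}a_{k\alpha}(x,z)\star_Z\partial_x^\alpha g.
\]
Thus $\RR/\hbar\RR=\D_{X/Z}$ and (C2) applies. The element $\hbar$ lies in the Jacobson radical of each stalk of $\RR$. By (D1), these stalks therefore have finite global dimension.

A coherent $\RR^\loc$-module $\M$ locally has a \emph{lattice}, that is, a coherent $\RR$-submodule $\N$ which generates it. Set $\chv\M=\chv(\N/\hbar\N)$. If $\N'$ is another lattice, then $\N'/\hbar\N'$ is locally a subquotient of some $\N/\hbar^k\N$. So $\chv\M$ does not depend on $\N$, and the characteristic variety of an extension is the union of those of its two terms. For a complex, we take the union over its cohomology modules.

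The action of $\A_{X\times X^a\times Z}$ on $\OO_{X\times Z}\hb$ defines a ring morphism $\A_{X\times X^a\times Z}|_{X\times Z}\to\RR$. A kernel $K$ is locally represented by a bounded complex of finite free modules, so we may set
\[
\K=\RR^\loc\ltens_{\A^\loc_{X\times X^a\times Z}}K|_{X\times Z}\in\Dc(\RR^\loc),\qquad\chv(K)=\chv\K.
\]
Isomorphisms of star algebras are given by differential operators congruent to $1$ modulo $\hbar$ \cite[Prop.~2.2.3]{KS12}. Hence $\chv(K)$ is globally well defined. It is a closed, $\C^\times$-conic, involutive analytic subset of $T^*X\times Z$, and it lies over $\supp K\cap(X\times Z)$.

For an $\RR$-module $\N$, set
\[
\Sol(\N)=\rhom_\RR(\N,\OO_{X\times Z}\hb),\qquad\DR(\N)=\Omega_X\hb[d]\ltens_{\D_X\hb}\N,
\]
and use the localized definitions for $\RR^\loc$-modules. Then $\Sol(K)\simeq\Sol(\K)$ by adjunction. The natural morphism $\DR(K)\to\DR(\K)$ is also an isomorphism. Indeed, it is enough to treat the free module of rank one before localization, and there both sides are cohomologically complete with $\gr$ equal to $\Omega_X[d]\otimes_{\OO_X}\OO_{X\times Z}$. The morphism $\theta$ is defined in the same way for $\RR$-modules and $\RR^\loc$-modules, compatibly with these isomorphisms.

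\subsection{Two algebraic lemmas}

\begin{lemma}\label{le:flat}
Let $B\to R$ be a morphism of Noetherian $\C[\hbar]$-algebras without $\hbar$-torsion. Assume that $\hbar$ lies in the Jacobson radical of $R$ and that $R/\hbar R$ is flat as a right $B/\hbar B$-module. If $N$ is a finitely generated $B$-module without $\hbar$-torsion, then $R\ltens_BN$ lies in degree $0$ and has no $\hbar$-torsion. In particular, $R^\loc$ is flat over $B^\loc$.
\end{lemma}

\begin{proof}
The cone of $\hbar$ on $R\ltens_BN$ is $(R/\hbar R)\ltens_{B/\hbar B}(N/\hbar N)$, which lies in degree $0$. So $\hbar$ is injective on $\mathrm{Tor}_0$ and surjective on $\mathrm{Tor}_i$ for $i>0$. These are finitely generated $R$-modules, and Nakayama's lemma applies.
\end{proof}

\begin{lemma}[cf.\ {\cite[Prop.~7.1.16]{KS12}}]\label{le:grade}
Let $R$ be a stalk of $\RR$ and let $M$ be a finitely generated $R^\loc$-module. Denote by $c(M)$ the codimension of the germ of its characteristic variety. Then $c(\Ext^i(M,R^\loc))\ge i$. Moreover, $c(M)\ge c$ if and only if $\Ext^i(M,R^\loc)=0$ for all $i<c$.
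\end{lemma}

\begin{proof}
Let $N$ be a lattice of $M$ and set $E^i=\Ext_R^i(N,R)$. Then $E^i/\hbar E^i$ embeds in $\Ext^i_{R/\hbar R}(N/\hbar N,R/\hbar R)$. The first assertion and the ``only if'' part follow from (D1) and Nakayama's lemma. Conversely, assume that $\Ext^i(M,R^\loc)=0$ for $i<c$. The biduality spectral sequence filters $M$ by subquotients of the modules $\Ext^i(\Ext^i(M,R^\loc),R^\loc)$ with $i\ge c$. The first assertion, for right modules, then gives $c(M)\ge c$.
\end{proof}

\subsection{Splitting off a Darboux plane}

On a bidisc $S$ with coordinates $(s,\sigma)$, let $\A_S$ be the star algebra with product $f\star g=\sum_k\frac{\hbar^k}{k!}\,\partial_\sigma^kf\,\partial_s^kg$. The next lemma is a quantum form of Weinstein's splitting theorem \cite{We83}. Its formal analogue is well known (see \cite[\S2]{Lo17}); we need it on an open set.

\begin{lemma}\label{le:split}
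Near a point where the Poisson tensor is nonzero, we have $X\simeq S\times T$ and $\A_X\simeq\A_S\etens\A_T$ for some star algebra $\A_T$.
\end{lemma}

\begin{proof}
By \cite{We83}, there are coordinates $(s,\sigma,t)$ on a polydisc $\Omega$ such that $\{\sigma,\cdot\}=\partial_s$ and $\{\cdot,s\}=\partial_\sigma$. The operator $\hbar^{-1}[\cdot,s]=\partial_\sigma+O(\hbar)$ is surjective on $\OO(\Omega)\hb$. So there is $\hat\sigma=\sigma+O(\hbar)$ with $[\hat\sigma,s]=\hbar$. Consider the following elements of $\D(\Omega)\hb$:
\[
v_1=s\star(\cdot),\quad v_2=(\cdot)\star\hat\sigma,\quad v_3=\hbar^{-1}[\hat\sigma,\cdot],\quad v_4=\hbar^{-1}[\cdot,s].
\]
They are congruent modulo $\hbar$ to $(w_1,\dots,w_4)=(s,\sigma,\partial_s,\partial_\sigma)$, and they satisfy the same commutation relations as the $w_i$.

Suppose that $v_i\equiv w_i+\hbar^kP_i$ modulo $\hbar^{k+1}$, with $k\ge1$. Then $[w_i,P_j]=[w_j,P_i]$. Up to sign, the $\ad w_i$ act on total symbols as the partial derivatives in four of the variables. The Poincar\'e lemma therefore gives $P\in\D(\Omega)$ with $[w_i,P]=P_i$ for all $i$. Conjugation by $1+\hbar^kP$ makes $v_i\equiv w_i$ modulo $\hbar^{k+1}$. In the limit we obtain $G\equiv1$ modulo $\hbar$ with $Gv_iG^{-1}=w_i$. The function $G(1)$ is killed by $w_3$ and $w_4$, so it commutes with all the $w_i$. Dividing by it, we may assume that $G(1)=1$.

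Transport the star product by $G$. Since $G(s)=s$ and $G(\hat\sigma)=\sigma$, the new product satisfies
\[
s\star g=sg,\quad g\star\sigma=g\sigma,\quad[\sigma,g]=\hbar\partial_sg,\quad[g,s]=\hbar\partial_\sigma g.
\]
The functions of $t$ form the centralizer of $s$ and $\sigma$, hence a star algebra $\A_T$. The product agrees with that of $\A_S\etens\A_T$ on the functions $s^i\star a(t)\star\sigma^j=s^i\sigma^ja(t)$. These functions determine a bidifferential operator, so the two products are equal.
\end{proof}

Assume now that $\A_X=\A_S\etens\A_T$, and set $Z_1=S\times S^a\times Z$. Then
\[
X\times X^a\times Z=T\times T^a\times Z_1,
\]
and $X\times Z$ is the submanifold $\{s=s',\,\sigma=\sigma'\}$ of $T\times Z_1$. The ring $\RR_{T/Z_1}$ acts on $\OO_{X\times Z}\hb=\CC_S\etens\OO_T\hb\etens\A_Z$ by differential operators commuting with the right action of $\A_Z$. This gives a morphism
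\[
\phi\colon\RR_{T/Z_1}|_{X\times Z}\to\RR_{X/Z},
\]
compatible with the morphisms from $\A_{X\times X^a\times Z}$. Modulo $\hbar$, it restricts the coefficients of an operator to $X\times Z$.

\begin{proposition}\label{pro:step}
Let $\K_1\in\Dc(\RR^\loc_{T/Z_1})$ and $\K=\RR^\loc_{X/Z}\ltens_{\RR^\loc_{T/Z_1}}\K_1|_{X\times Z}$. Then $\dim\chv\K\le\dim\chv\K_1$.
\end{proposition}

\begin{proof}
Let $R_1$ and $R$ be the stalks of the two rings at a point of $X\times Z$. The commuting elements $u_1=\sigma-\sigma'$ and $u_2=s'-s$ of $R_1$ satisfy $\phi(u_1)=\hbar\partial_s$ and $\phi(u_2)=\hbar\partial_\sigma$. Let $B\subset R_1^\loc$ be the subring generated by $R_1$ and the $u_i/\hbar$. The $\hbar^{-1}\ad u_i$ are commuting derivations of $R_1$. So $B$ is a quotient of an iterated Ore extension of $R_1$, and is right and left Noetherian.

The morphism $\phi$ extends to $B\to R$. Each element of $B/\hbar B$ can be written as a finite sum $\sum a_{ij}(u_1/\hbar)^i(u_2/\hbar)^j$, where the $a_{ij}$ only matter modulo $(\hbar,u_1,u_2)$. The quotient $R_1/(\hbar,u_1,u_2)$ is the stalk of $\OO_{X\times Z}[\partial_t]$, and the image of the above element in $R/\hbar R$ is $\sum a_{ij}\partial_s^i\partial_\sigma^j$. Therefore $B/\hbar B\to R/\hbar R$ is bijective. By Lemma~\ref{le:flat} and its version for the other side, $R^\loc$ is right and left flat over $B^\loc=R_1^\loc$.

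We may thus assume that $\K_1$ is a module, with stalk $M$. Flatness gives
\[
\Ext^i_{R^\loc}(R^\loc\otimes_{R_1^\loc}M,R^\loc)\simeq\Ext^i_{R_1^\loc}(M,R_1^\loc)\otimes_{R_1^\loc}R^\loc.
\]
By Lemma~\ref{le:grade}, we get $c(R^\loc\otimes M)\ge c(M)$. It remains to note that $T^*T\times Z_1$ and $T^*X\times Z$ have the same dimension.
\end{proof}

\subsection{The dimension of the characteristic variety}

\begin{theorem}\label{th:dim}
If $K$ has defect $\le m$ at $(x,z)$, then $\chv(K)$ has dimension $\le d+m$ over a neighborhood of $(x,z)$.
\end{theorem}

\begin{proof}
We argue by induction on $d$, for all $Z$ and all $m$. After shrinking, the inequalities of Definition~\ref{def:defect} hold with $X'=X$ and $Z'=Z$. They then hold for all smaller open sets.

Let $X_0$ be the zero set of the Poisson tensor, so that $G_0(X)$ is the diagonal of $X_0$. The set $\supp K\cap(G_0(X)\times Z)$ has dimension $\le m$. Hence the part of $\chv(K)$ over $X_0\times Z$ has dimension $\le d+m$. This settles the case $d\le1$.

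Near a point outside $X_0$, write $X=S\times T$ as in Lemma~\ref{le:split}. We have $G_{r+2}(S\times T)=S\times S\times G_r(T)$. Therefore $K$, regarded as a kernel on $T\times T^a\times Z_1$, has defect $\le m+2$ at every point of $T\times Z_1$. By induction, the associated complex $\K_1$ of $\RR^\loc_{T/Z_1}$-modules satisfies
\[
\dim\chv\K_1\le(d-2)+(m+2)=d+m.
\]
The complex $\K$ is obtained from $\K_1$ by extension of scalars along $\phi$. We conclude by Proposition~\ref{pro:step}.
\end{proof}

\subsection{Behavior at infinity}

\begin{lemma}\label{le:infinity}
In case {\rm(a)} of Theorem~\ref{th:2}, the set $\chv(K)$ is algebraic. In case {\rm(b)}, its closure in $T^*\overline X\times Z$ is complex analytic.
\end{lemma}

\begin{proof}
Both assertions are local. In case (a), choose a small affine open set of $X\times Z$ and let $O$ be its ring of regular functions. We require that $X$ has \'etale coordinates there, that the algebroids are star algebras, and that $K$ is represented near this set by a bounded complex of finite free modules. In case (b), let $O=\OO(\Omega)[1/f]$, where $\Omega$ is a small compact polydisc centered at a point of $D\times Z$. In both cases $O$ is Noetherian, and the analytic local rings at the relevant points of $X\times Z$ are flat over it; see \cite{Fr67} for (b).

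Let $B$ be the ring of operators as in \S\ref{ss:ring} with all $a_{k\alpha}\in O$. It is $\hbar$-complete and $B/\hbar B=O[\partial_x]$, so $B$ is Noetherian. By hypothesis, $\K=\RR^\loc\otimes_{B^\loc}P$ for a bounded complex $P$ of finite free $B^\loc$-modules. Let $N_j$ be a $B$-lattice of $H^j(P)$. By Lemma~\ref{le:flat}, $\RR\otimes_BN_j$ is a lattice of $H^j(\K)$. Its reduction modulo $\hbar$ is $\OO_{X\times Z}\otimes_O(N_j/\hbar N_j)$. Hence $\chv(K)$ is the zero set of a homogeneous ideal of $O[\xi]$, and the lemma follows.
\end{proof}

\section{Proof of the main theorems and examples}

\subsection{Finiteness and duality on a box}

\begin{proposition}\label{pro:box}
Let $\K\in\Dc(\RR^\loc)$, let $W=\chv\K$, and let $G$ be $\Sol(\K)$ or $\DR(\K)$. Then $\SSi(G)\subset\widetilde W$. Each point has a neighborhood in which every non-characteristic box $B\times V$ has the following properties: the complex $\Rp_*(G|_{\overline B\times V})$ is coherent over $\A_V^\loc$, and $\Rp_*(\theta|_{B\times V})$ is an isomorphism.
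\end{proposition}

\begin{proof}
By truncation, we may assume that $\K$ is a module. Choose the neighborhood so that $\K$ has a lattice $\N$ with $\N/\hbar\N$ good. Let $G_0$ be $\Sol(\N)$ or $\DR(\N)$, so that $G=G_0^\loc$. The complex $G_0$ is cohomologically complete, and $\gr G_0$ is the corresponding complex for $\N/\hbar\N$. The estimate of the microsupports of $G_0$ and $G$ follows from (C3) and (D2).

As the box is non-characteristic, \cite[Prop.~5.4.14]{KS90} gives, over $V$,
\begin{equation}\label{eq:nonchar}
\rsect_{B\times V}G_0\simeq(G_0)_{\overline B\times V},\qquad
(G_0)_{B\times V}\simeq\rsect_{\overline B\times V}G_0,
\end{equation}
and the same for $G$. Consider $\Rp_*(G_0|_{B\times V})$ and $\Rp_!(G_0|_{B\times V})$. By \eqref{eq:nonchar} and (C1), both are cohomologically complete. Their $\gr$ are coherent by (D3), so they are coherent by (C2). The morphism
\[
\Rp_*(\Sol(\N)|_{B\times V})\to\rhom_{\A_V}\bigl(\Rp_!(\DR(\N)|_{B\times V}),\A_V\bigr)
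\]
induced by $\theta$ is an isomorphism, since its $\gr$ is one by (D3).

Finally, \eqref{eq:nonchar} identifies $\Rp_*$ on $B\times V$ with the proper direct image from $\overline B\times V$. Proper direct images commute with inverting $\hbar$, and so does the duality functor on coherent complexes. The assertions for $G$ follow.
\end{proof}

\subsection{Proof of Theorems~\ref{th:1} and~\ref{th:2}}

By Theorem~\ref{th:dim}, both theorems follow from the next statement.

\begin{theorem}\label{th:general}
Theorems~\ref{th:1} and~\ref{th:2} remain true if the hypothesis on the defect is replaced by $\dim\chv(K)|_U\le d+m$.
\end{theorem}

\begin{proof}
In the setting of Theorem~\ref{th:1}, hypothesis \eqref{hyp} holds with $W=\chv(K)$. In the setting of Theorem~\ref{th:2}, it holds by Lemma~\ref{le:infinity} after replacing $X$ with $\overline X$ and $W$ with its closure. In case (a), we take for $\overline X$ any smooth algebraic compactification. Let $\Sigma$ and $Q$ be given by Lemma~\ref{le:strat}. They depend only on $U$ and $W$, so they are defined globally on $Z$.

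By Propositions~\ref{pro:box} and~\ref{pro:sheaf}(b), the complex $\Rp_{U!}\DR(K)$ is coherent on $Z\setminus\Sigma$. Its support is an analytic subset contained in $Q$, so it has dimension $\le m$.

By Propositions~\ref{pro:sheaf}(a) and~\ref{pro:box}, each point of $U\setminus p^{-1}\Sigma$ has a fundamental system of neighborhoods on which $\theta$ induces an isomorphism in cohomology. Hence $\theta$ is an isomorphism on $U\setminus p^{-1}\Sigma$. Applying $\Rp_{U*}$ to \eqref{eq:theta} gives (ii). The assertion of (i) about $\Rp_{U*}\Sol(K)$ follows from (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
Set $K=K_1\etens K_2$ and $m=\frac12\dim_\C Z$. Over $Y\times Y\times Z$, the support of $K$ has dimension $\le d+m$. So $K$ has defect $\le m$ on $U=Y\times Z$. On $U$ we have
\[
\DR(K)\simeq(K_1\dtens K_2)[d],\qquad\Sol(K)\simeq\dual K_1\dtens\dual K_2 .
\]
Apply Theorem~\ref{th:1} or Theorem~\ref{th:2} to the pairs $(K_1,K_2)$ and $(\dual K_1,\dual K_2)$, and take the union of the two exceptional sets. A coherent $\A_Z^\loc$-module whose support has dimension $\le m$ is holonomic, since this support is involutive.
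\end{proof}

\subsection{Proof of Theorem~\ref{th:3}}

Here $Z$ is a point and $\RR=\D_X\hb$. We call a coherent $\RR^\loc$-module holonomic if its characteristic variety has dimension $\le d$. The solution complex of such a module has finite dimensional stalks, by Propositions~\ref{pro:box} and~\ref{pro:sheaf} with $m=0$ (see also \cite[\S3]{DGS11}). We need a strong converse. In its proof we use two classical results on $\D$-modules: Kashiwara's equivalence and the Cauchy--Kowalevski--Kashiwara theorem \cite[Ch.~4]{Ka03}.

\begin{proposition}\label{pro:converse}
Let $\K\in\Dc(\D_X\hb^\loc)$ with $\dim\chv\K>d$. Then some stalk of some cohomology sheaf of $\Sol(\K)$ has uncountable dimension over $\C\hl$.
\end{proposition}

\begin{proof}
(i) Set $\K^i=H^i(\K)$. Let $X'$ be the union of the projections to $X$ of all irreducible components of dimension $>d$ of the sets $\chv\K^i$. Shrinking $X$ around a generic point of $X'$, we may assume that $X'$ is a connected submanifold, of codimension $c$, onto which each of these components projects. Let $j$ be the largest index such that $\K^j$ is not holonomic.

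By Lemma~\ref{le:grade} and involutivity, $\ext^k(\K^i,\RR^\loc)$ vanishes for $k>d$ and is holonomic for $k=d$. Biduality therefore gives a morphism
\[
\ext^d(\ext^d(\K^i,\RR^\loc),\RR^\loc)\to\K^i .
\]
Its source is holonomic, and it is bijective off $X'$. Its cokernel $\M^i$ is thus supported by $X'$, and is the quotient of $\K^i$ by a holonomic submodule.

After shrinking again, choose a lattice $\N^i$ of $\M^i$. By Kashiwara's equivalence, $\N^i/\hbar\N^i$ is the direct image of a coherent $\D_{X'}$-module $\PP^i$. Hence $\gr\Sol(\N^i)\simeq\Sol(\PP^i)[-c]$. By (C1), $\Sol(\M^i)$ lies in degrees $\ge c$.

For $y\in X'$, consider the spectral sequence
\[
E_2^{a,b}=H^a\Sol(\K^{-b})_y\ \Longrightarrow\ H^{a+b}\Sol(\K)_y .
\]
Its terms with $a<c$ or $b<-j$ are finite dimensional. So $H^{c-j}\Sol(\K)_y$ agrees with $H^c\Sol(\M^j)_y$ up to finite dimensional spaces. It is enough to show that the latter has uncountable dimension for some $y$. We write $\N=\N^j$ and $\PP=\PP^j$.

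\smallskip
(ii) Set $h=\dim\chv\M^j-d\ge1$. Near a generic point of $X'$, the fibers of $\chv\PP\to X'$ have dimension exactly $h$. Choose there a submanifold $H\subset X'$ of dimension $h$ which is non-characteristic for $\PP$. The inverse image $\PP_H$ is a coherent $\D_H$-module, and its characteristic variety is the image of $(\chv\PP)|_H$ in $T^*H$ \cite[Th.~4.7]{Ka03}. The map to $T^*H$ is finite, so $\chv\PP_H=T^*H$.

Choose coordinates on $X$ in which $H$ and $X'$ are coordinate subspaces. Consider the Koszul complex on $\N$ of the coordinates vanishing on $H$. It is a cohomologically complete complex of $\D_H\hb$-modules supported by $H$, and its $\gr$ is $\PP_H[c]$. By (C2) and Nakayama's lemma, it is isomorphic to $\N_H[c]$, where $\N_H$ is coherent, has no $\hbar$-torsion, and satisfies $\N_H/\hbar\N_H\simeq\PP_H$. Functoriality of the Koszul complex gives a morphism
\begin{equation}\label{eq:ck}
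\Sol(\N)|_H\to\Sol(\N_H)[-c].
\end{equation}
Its $\gr$ is an isomorphism, by the two classical results recalled above.

The target of \eqref{eq:ck} is cohomologically complete, and so is the source. Indeed, as a complex on $X'$, $\Sol(\N)$ has its microsupport in $\chv\PP$ by (C3). Its restriction to the non-characteristic submanifold $H$ is therefore a shift of $\rsect_H\Sol(\N)$ \cite[Prop.~5.4.13]{KS90}, and (C1) applies. Hence \eqref{eq:ck} is an isomorphism.

\smallskip
(iii) As $\chv\PP_H=T^*H$, Lemma~\ref{le:grade} gives locally a nonzero morphism $\psi\colon\N_H\to\D_H\hb$. After dividing $\psi$ by a power of $\hbar$, there is a section $n$ such that $\psi(n)$ has a nonzero reduction $P\in\D_H$ modulo $\hbar$. At a generic point $y$, the operator $P$ is surjective on $\OO_{H,y}$ by the Cauchy--Kowalevski theorem. So there is an uncountable family $(g_\lambda)$ in $\OO_{H,y}$ such that the $Pg_\lambda$ are linearly independent over $\C$.

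The solutions $\psi(\cdot)g_\lambda\colon\N_{H,y}\to\OO_H\hb_y$ are then linearly independent over $\C\hb$, since their values at $n$ are independent modulo $\hbar$. By \eqref{eq:ck}, $H^c\Sol(\M^j)_y$ has uncountable dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Set $K=\M\etens\dual\LL$, so that $F=\Sol(K)$ by \eqref{eq:abs}.

Assume (4). Theorem~\ref{th:general} with $m=0$ gives (3), as well as the finiteness and duality on $Y$. Propositions~\ref{pro:box} and~\ref{pro:sheaf}(b) give (1). Over $Y$, the microsupport of $F$ lies in the $\C^\times$-conic Lagrangian analytic set $\chv(K)$. Together with (1), this gives (2) by \cite[Th.~8.5.5]{KS90}.

Clearly (2) implies (1). Each of (1) and (3) implies that the stalks of $F$ on $Y$ have cohomology of at most countable dimension. By Proposition~\ref{pro:converse}, this implies (4).

Finally, the condition on the leaves implies that $K$ has defect $\le0$ on $Y$. It therefore gives (4) by Theorem~\ref{th:dim}.
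\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sharp}
The bounds on $\dim\Sigma$ are attained. Let $X=Z=T^*\C^m$ with the standard star product, let $K_1=\CC_X^\loc$, and let $K_2=\OO_{\C^m}\hb^\loc$ be the standard module along the zero section. The kernel $K_1\etens K_2$ has defect $\le m$, and $K_1\circ_YK_2=(K_2)_Y$.

If $Y$ is the unit ball, this sheaf is not coherent at any point of the unit sphere of $\C^m$, which has real dimension $2m-1$. Now replace $X$ with the algebraic open subset $Y=\{x_1\ne0\}$ and keep the same $Z$. Then coherence fails along a hyperplane of $\C^m$, which has complex dimension $m-1$.
\end{example}

\begin{example}
The exceptional set cannot be removed by a good choice of $Y$. Let $X=T^*\C_x$ and $Z=T^*\C_z$. Let $K_1$ be the simple kernel generated by $e^{xz^2/\hbar}$, and let $K_2$ be the standard module along the zero section of $X$. Up to a shift, $K_1\dtens K_2$ is represented by the operator $\hbar\partial_x+z^2$ acting on $\OO_{\C^2}\hb^\loc|_{z=0}$.

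By the division theorem, this operator is injective with cokernel $(\OO_\C\hb^\loc)^{\oplus2}$. The cokernel is carried by the product of the zero section of $X$ and the origin of $Z$. Hence, for every open set $Y$ meeting the zero section, $K_1*_YK_2$ is nonzero and supported by a point. It is not coherent, since its support is not involutive.
\end{example}

\begin{example}
Let $\mathfrak g$ be a semisimple Lie algebra, let $\mathfrak b$ be a Borel subalgebra, and let $X=\mathfrak g^*$ with a quantization of its linear Poisson structure. The subspace $\mathfrak b^\perp$ meets finitely many coadjoint orbits, each along a Lagrangian subvariety \cite[Th.~3.3.7]{CG97}. By Theorem~\ref{th:3}, $\rhom(\M,\LL)$ is $\C$-constructible on $X$ for all coherent $\M$ and $\LL$ supported by $\mathfrak b^\perp$. Here $X$ is nowhere symplectic.

In the opposite direction, the example of \cite[\S5.3]{KS20} has a solution complex with infinite dimensional stalks. The common support of its two modules contains a line of zero-dimensional leaves, and the kernel has defect $1$ along this line. So defect $\le1$ does not suffice for finiteness at every point.
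\end{example}

\end{document}
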